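\documentclass{article}

\usepackage{amsmath,amsthm,amssymb}
\usepackage{enumitem}
\usepackage[a4paper, total={6in, 8in}]{geometry}

\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{thmletter}{Theorem}
\renewcommand{\thethmletter}{\Alph{thmletter}}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\def\R{\mathbb R}
\def\C{\mathbb C}
\def\E{\mathbb E}
\def\F{\mathcal F}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}

\title{Best constants in the inequalities of Boas and Pitt}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle
\begin{flushleft}
\small{AMS 2020 Primary subject classification: 42A38, 42B10, 26D15. Secondary: 26A48, 44A15.}
\end{flushleft}

\section*{Abstract}
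Both best constants in Boas' two-sided inequality for monotone functions are found, for the cosine transform on $L^q$ with $q\geq2$ and for the sine transform with $1<q\leq2$, in explicit ranges of power weights. The lower constant is attained by characteristic functions of intervals, and the upper one is approached by powers. The upper estimate needs no monotonicity and holds for Hankel transforms of every order $\alpha\geq-1/2$. Its proof also gives the best constant in Pitt's inequality on $L^q(\R^n)$ for all $n$, all $1<q<\infty$, and all power weights for which that inequality holds.

\section{Introduction}

Let $\widehat f(\xi)=\int_{\R^n}f(x)e^{-2\pi ix\cdot\xi}\,dx$. By a theorem of Hardy and Littlewood \cite[Ch.~IV]{Ti}, an even function $f\geq0$ on $\R$ that is nonincreasing on $\R_+=(0,\infty)$ and vanishes at infinity satisfies
\begin{equation}\label{HL}
\int_\R|\widehat f(\xi)|^q\,d\xi\asymp\int_\R|x|^{q-2}f(x)^q\,dx,\qquad 1<q<\infty.
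\end{equation}
Here $\asymp$ means that the ratio of the two sides lies between two positive constants. Boas \cite{Bo} conjectured a version of \eqref{HL} with power weights for the cosine and sine transforms, and Sagher \cite{Sa} proved it.

These two transforms are the cases $\alpha=-1/2$ and $\alpha=1/2$ of the Hankel transform
\[
H_\alpha f(y)=\int_0^\infty f(x)\sqrt{xy}\,J_\alpha(xy)\,dx,\qquad\alpha\geq-1/2.
\]
We use Sagher's notation
\[
\|f\|_{L^q_{t(p,q)}}=\bigg(\int_0^\infty|x^{1/p}f(x)|^q\,\frac{dx}{x}\bigg)^{1/q},
\]
and put $1/p'=1-1/p$, also when $p\leq1$. Boas' equivalence then takes the form
\begin{equation}\label{Boas}
\|H_\alpha f\|_{L^q_{t(p',q)}}\asymp\|f\|_{L^q_{t(p,q)}},\qquad 0<\frac1p<\alpha+\frac32.
\end{equation}
After the works \cite{LT,GLT}, it was obtained for nonnegative general monotone functions by De Carli, Gorbachev and Tikhonov \cite{DGT}, and for real-valued ones by Debernardi \cite{De}. See \cite{To} for recent work on product weights. These results enlarge the class of functions, but do not determine the constants in \eqref{HL} or \eqref{Boas}.

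For some weights the upper estimate holds for all functions. On $\R^n$ it is then Pitt's inequality \cite{Pi}
\begin{equation}\label{Pitt}
\big\||\xi|^{-\beta}\widehat f\big\|_{L^q(\R^n)}\leq K\big\||x|^{\gamma}f\big\|_{L^q(\R^n)},
\end{equation}
which is valid precisely when
\begin{equation}\label{Pittrange}
1<q<\infty,\qquad 0\leq\beta<\frac nq,\qquad\gamma=\beta+n-\frac{2n}{q}\geq0.
\end{equation}
For $q=2$ the best constant is due to Herbst \cite{He}, Beckner \cite{Be95} and Yafaev \cite{Ya}; for Hankel transforms see \cite{GIT} and the references there. With different exponents on the two sides, best constants are known in special cases, notably the sharp Hausdorff--Young \cite{Ba,Be75} and Hardy--Littlewood--Sobolev \cite{Li} inequalities; see also \cite{DC}. The lack of a sharp constant in general is pointed out in \cite[Section~2]{GIT} and, recently, in \cite[Section~1.1]{GOT}.

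The purpose of this paper is to find the best constants for $q\neq2$, and in particular to measure exactly what monotonicity contributes to \eqref{Boas}. Two numbers appear. The first is
\[
C_{\alpha,p}=2^{1/2-1/p}\,\frac{\Gamma\big(\frac12(\alpha+\frac32-\frac1p)\big)}{\Gamma\big(\frac12(\alpha+\frac12+\frac1p)\big)},
\]
which is the factor in the formal identity $H_\alpha[x^{-1/p}]=C_{\alpha,p}\,y^{-1/p'}$. The second is the ratio of the two sides of \eqref{Boas} for $f=\chi_{(0,1)}$. For $\alpha=\mp1/2$ it equals
\[
c_{\alpha,p,q}=\sqrt{\frac2\pi}\bigg(\frac qp\int_0^\infty\frac{|\vartheta_\alpha(y)|^q}{y^{1+q/p}}\,dy\bigg)^{1/q},\qquad\vartheta_{-1/2}(y)=\sin y,\quad\vartheta_{1/2}(y)=1-\cos y.
\]
We prove the following three theorems.

\begin{theorem}\label{THMboas}
Assume that either
\begin{enumerate}[label=\textnormal{(\roman*)}]
\item $\alpha=-1/2$, $2\leq q<\infty$ and $1<p\leq q'$, or
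\item $\alpha=1/2$, $1<q\leq2$ and $1/2<p\leq q/(3-q)$.
\end{enumerate}
Then every nonnegative nonincreasing $f\in L^q_{t(p,q)}$ satisfies
\[
c_{\alpha,p,q}\|f\|_{L^q_{t(p,q)}}\leq\|H_\alpha f\|_{L^q_{t(p',q)}}\leq C_{\alpha,p}\|f\|_{L^q_{t(p,q)}},
\]
and both constants are best possible.
\end{theorem}

\begin{theorem}\label{THMhankel}
Let $\alpha\geq-1/2$, $1<q<\infty$, and
\begin{equation}\label{range}
\frac12+(2\alpha+2)\Big|\frac12-\frac1q\Big|\leq\frac1p<\alpha+\frac32.
\end{equation}
Then every complex-valued $f\in L^q_{t(p,q)}$ satisfies
\[
\|H_\alpha f\|_{L^q_{t(p',q)}}\leq C_{\alpha,p}\|f\|_{L^q_{t(p,q)}}.
\]
The constant is best possible, even for nonnegative nonincreasing functions.
\end{theorem}

Here $H_\alpha f$ is the limit in norm of the integrals over $(M,N)$ as $M\to0$ and $N\to\infty$. For nonincreasing $f$ these integrals also converge pointwise \cite[Lemma~4.1]{De}, so $H_\alpha f$ is the usual improper integral.

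\begin{theorem}\label{THMpitt}
For every $n\geq1$ and all $q,\beta,\gamma$ satisfying \eqref{Pittrange}, the best constant in \eqref{Pitt}, over all Schwartz functions on $\R^n$, is
\[
K=\pi^{(\beta+\gamma)/2}\,\frac{\Gamma\big(\frac{n}{2q}-\frac\beta2\big)}{\Gamma\big(\frac{n}{2q}+\frac\gamma2\big)}.
\]
\end{theorem}

The case $p=q'$ of Theorem~\ref{THMboas}(i) is the sharp form of \eqref{HL} for $q\geq2$.

\begin{corollary}\label{CORhl}
Let $2\leq q<\infty$. If $f\geq0$ is even, nonincreasing on $\R_+$, and $\int_\R|x|^{q-2}f^q\,dx=1$, then
\[
(q-1)2^{q-2}\int_\R\Big|\frac{\sin\pi\xi}{\pi\xi}\Big|^q d\xi\leq\int_\R|\widehat f(\xi)|^q\,d\xi\leq\pi^{q/2-1}\frac{\Gamma(\frac1{2q})^q}{\Gamma(\frac1{2q'})^q},
\]
and neither bound can be improved.
\end{corollary}

Theorem~\ref{THMpitt} covers all of \eqref{Pittrange}, and Theorem~\ref{THMboas}(i) covers the part of it with $n=1$ and $q\geq2$. We do not determine the constants in the whole range of \eqref{Boas}. In particular, the lower constant is found only for $\alpha=\pm1/2$. Also, for $\alpha>-1/2$ and $q\ne2$ the range \eqref{range} is smaller than the range in which $H_\alpha$ is bounded \cite{DC}.

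Powers and characteristic functions are known to give the best constants in two-sided inequalities for Hardy operators \cite{BS,Ko}. In our case the kernel oscillates. For even $q$ one can write $\|\widehat f\|_q^q$ as a convolution integral with positive kernel, and the task is to replace this positivity for other $q$.

For the upper estimate, we write a power function as an integral of Gaussians and carry this decomposition over to an arbitrary function by a mass-preserving change of variable. The pieces are estimated by Plancherel's theorem and by the Babenko--Beckner inequality, used with all exponents at once. Splitting off an $L^2$ part is in the spirit of Jodeit and Torchinsky \cite{JT}, and mass transport is a familiar tool for sharp inequalities \cite{Bar}. For the lower estimate, we compare the cosine transform of a monotone function with a square function of its level sets. The comparison comes down to the triangle inequality for effective resistance.

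Section~\ref{SECprelim} fixes a common setting for Hankel and Fourier transforms. Section~\ref{SECgauss} contains the inequality behind the upper estimates, and Section~\ref{SECmono} the inequalities behind the lower ones. The results stated above are deduced in Section~\ref{SECmain}.

\section{Preliminary concepts}\label{SECprelim}

\subsection{Hankel and Fourier transforms}
We treat two situations together.
\begin{enumerate}[label=(\alph*)]
\item $X=\R^d$, $\mu$ is Lebesgue measure, and $\F g=\widehat g$.
\item $X=\R_+$, $d=2\alpha+2\geq1$ is real, $d\mu=\dfrac{2\pi^{d/2}}{\Gamma(d/2)}x^{d-1}dx$, and
\[
\F g(y)=2\pi y^{-\alpha}\int_0^\infty g(x)J_\alpha(2\pi xy)x^{\alpha+1}\,dx.
\]
\end{enumerate}
In both, $\F$ is unitary on $L^2(\mu)$, and its kernel with respect to $\mu$ is symmetric and bounded by $1$. For integer $d$, (b) is the restriction of (a) to radial functions. For $\varphi\geq0$ one has
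\begin{equation}\label{polar}
\int_X\varphi(\pi|x|^2)\,d\mu=\frac1{\Gamma(d/2)}\int_0^\infty\varphi(\eta)\eta^{d/2-1}\,d\eta.
\end{equation}
Put $\gamma_B(\eta)=B^{-d/2}e^{-\eta/B}$ for $B>0$. Then
\begin{equation}\label{gauss}
\F\big[\gamma_B(\pi|\cdot|^2)\big](y)=e^{-\pi B|y|^2}.
\end{equation}

\subsection{The Babenko--Beckner inequality}

\begin{thmletter}\label{THMbeckner}
Let $1<p\leq2$. The ratio $\|\F g\|_{L^{p'}(\mu)}/\|g\|_{L^p(\mu)}$ attains its maximum at each of the Gaussians $g=\gamma_B(\pi|\cdot|^2)$.
\end{thmletter}

In case (a) this is Beckner's theorem \cite{Be75}, which also gives (b) for integer $d$. For the Bessel setting see Fitouhi \cite{Fi}. For completeness we include a proof of (b) for all real $d>1$, adapting the heat flow argument of Janson \cite{Ja}.

\begin{proof}
Put $q=p'$ and $z=i\sqrt{p-1}$. On polynomials in one variable define $DQ(x)=4xQ''(x)+2dQ'(x)$ and $Q_t=e^{tD/2}Q$. The classical formula $\F[Q(x^2)e^{-\pi x^2}](y)=Q_{1/(2\pi)}(-y^2)e^{-\pi y^2}$, obtained by differentiating \eqref{gauss} in $B$, shows that
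\[
g(x)=Q_{-1}(2\pi px^2)e^{-\pi x^2}\quad\text{has transform}\quad\F g(y)=Q_{p-1}(-2\pi py^2)e^{-\pi y^2}.
\]
Such $g$ are dense in $L^p(\mu)$.

Let $\E_s^u$ denote integration against the probability measure $(2\pi s)^{-d/2}e^{-u^2/(2s)}d\mu(u)$, which is the point mass at $0$ for $s=0$. Let $\E^c$ denote integration against the probability measure proportional to $(1-c^2)^{(d-3)/2}dc$ on $(-1,1)$. For $0\leq s\leq1$ set
\[
G=Q_{p-1-ps}(u^2+2zuvc+z^2v^2),\qquad I(s,u)=\E^v_{1-s}\E^c|G|^q,\qquad\Phi(s)=\E_s^uI^{p/q}.
\]
Then $\Phi(0)=\|\F g\|_q^p/\|e^{-\pi y^2}\|_q^p$ and $\Phi(1)=\|g\|_p^p/\|e^{-\pi x^2}\|_p^p$. The ratio in the theorem is dilation invariant, so it suffices to show that $\Phi$ is nondecreasing.

Write $\Delta_u=\partial_u^2+(d-1)u^{-1}\partial_u$, $\Lambda=(1-c^2)\partial_c^2-(d-1)c\,\partial_c$ and $L_u=\Delta_u+u^{-2}\Lambda$, and similarly for $v$. Let $N=G^{-1}(\partial_uG,\,u^{-1}\sqrt{1-c^2}\,\partial_cG)\in\C^2$. We claim that
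\begin{equation}\label{flow}
(2\partial_s+L_u-L_v)|G|^q=q(q-p)|G|^q|\re N|^2.
\end{equation}
Suppose first that $d\geq2$ is an integer. Regard $u,v$ as the lengths of $U,V\in\R^d$ and $c$ as the cosine of their angle. Then $L_u$ and $L_v$ are the Laplacians in $U$ and $V$, and $G$ is a holomorphic function of $U+zV$. With $Z=\re(L_uG/G)$ we find
\begin{align*}
2\partial_s|G|^q&=-pq|G|^qZ,\\
L_u|G|^q&=q|G|^q\big(Z+(q-1)|\re N|^2+|\im N|^2\big),\\
L_v|G|^q&=(p-1)q|G|^q\big(-Z+(q-1)|\im N|^2+|\re N|^2\big).
\end{align*}
Since $(p-1)(q-1)=1$, this gives \eqref{flow}. Once $s$ and the polynomial $Q_{p-1-ps}$ are fixed, both sides of \eqref{flow} are affine functions of $d$. So the identity holds for all real $d$.

Now $\E^c\Lambda=0$ and $2\partial_s\E^u_s=\E^u_s(2\partial_s+\Delta_u)$. By \eqref{flow} and the Cauchy--Schwarz inequality, for $\varepsilon>0$,
\[
(2\partial_s+\Delta_u)I=q(q-p)\,\E^v_{1-s}\E^c\big(|G|^q|\re N|^2\big)\geq\Big(1-\frac pq\Big)\frac{(\partial_uI)^2}{I+\varepsilon}.
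\]
This says that $(2\partial_s+\Delta_u)(I+\varepsilon)^{p/q}\geq0$. All differentiations are legitimate, because $|G|^q$ is of class $C^2$ with derivatives of polynomial growth, and $\E^c|G|^q$ is even in $u$ and in $v$. Hence $\E^u_s(I+\varepsilon)^{p/q}$ is nondecreasing in $s$, and we let $\varepsilon\to0$.
\end{proof}

\section{Gaussian decompositions}\label{SECgauss}

Throughout this section
\[
0<a<b,\qquad a+b=\frac d2,\qquad r=1+\frac ba>2.
\]
All our upper estimates come from the following inequality.

\begin{theorem}\label{THMkey}
Let $g$ be a bounded measurable function on $X$ with bounded support, and let $M(x)=\int_{|y|<|x|}|g|\,d\mu$. Then
\[
\int_X|\F g|^r\,d\mu\leq\Big(\frac{\Gamma(a)}{\Gamma(b)}\Big)^r\int_X|g|^2\big(a\Gamma(d/2)M\big)^{r-2}\,d\mu.
\]
\end{theorem}

The proof uses a convex functional which, under a linear constraint, is minimized by exponentials. On the set $\{0<B<A\}$ consider the positive measure
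\[
dm(A,B)=(A^{b-a}-B^{b-a})(AB)^{a-1}\,dA\,dB.
\]
For $u:\R_+\to\C$ with $\int_0^\infty|u(B)|B^{a-1}dB<\infty$, put
\[
\mathcal E(u)=\frac12\int_0^\infty\bigg|\int_t^\infty u(B)B^{a-1}dB\bigg|^2d(t^{b-a})+\iint\frac{B}{A+B}\,|u(B)|^{1+A/B}\,dm(A,B).
\]
We shall use the identity
\begin{equation}\label{split}
\min(A,B)^{b-a}+(A^{b-a}-B^{b-a})_+=A^{b-a}.
\end{equation}
It implies that, for every symmetric function $k(A,B)\geq0$,
\begin{multline}\label{sum}
\frac12\int_0^\infty\bigg(\iint_{A,B>t}k\,(AB)^{a-1}dA\,dB\bigg)d(t^{b-a})+\iint\frac{B}{A+B}\,k\,dm\\
=\int_0^\infty\!\!\int_0^\infty\frac{B}{A+B}\,k\,A^{b-1}B^{a-1}\,dA\,dB.
\end{multline}
Indeed, integration in $t$ produces $\min(A,B)^{b-a}$, and by symmetry the factor $1/2$ may then be replaced by $B/(A+B)$. The beta integral gives, for $h>0$,
\begin{equation}\label{beta}
\int_0^\infty\!\!\int_0^\infty\frac{B}{A+B}\,e^{-h(A+B)}A^{b-1}B^{a-1}\,dA\,dB=\frac{\Gamma(a)\Gamma(b)}{r}\,h^{-a-b}.
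\end{equation}

\begin{lemma}\label{LEMpointwise}
For every $u$ as above,
\[
\frac{\Gamma(b)}{r\,\Gamma(a)^{r-1}}\bigg|\int_0^\infty u(B)B^{a-1}\,dB\bigg|^r\leq\mathcal E(u).
\]
\end{lemma}

\begin{proof}
We may assume that the integral is nonzero and, after multiplying $u$ by a unimodular constant, that it equals $\Gamma(a)h^{-a}$ for some $h>0$. The function $u_0(B)=e^{-hB}$ has the same integral. By \eqref{sum} and \eqref{beta}, and since $ar=a+b$, the left-hand side equals $\mathcal E(u_0)$.

Both integrands in $\mathcal E$ are convex functions of $u$. We bound them below by their tangents at $u_0$. Using $u_0(B)^{A/B}=e^{-hA}$ and \eqref{split}, we get
\[
\mathcal E(u)-\mathcal E(u_0)\geq\re\int_0^\infty\big(u(B)-u_0(B)\big)B^{a-1}\bigg(\int_0^\infty e^{-hA}A^{b-1}dA\bigg)dB=0.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{THMkey}]
The function $M$ is continuous and nondecreasing in $|x|$, and it maps the measure $|g|\,d\mu$ to Lebesgue measure on $(0,\|g\|_1)$. In particular, $M>0$ almost everywhere on $\{g\neq0\}$. Define functions $\eta$ and $j$ on this set by
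\[
\Gamma(b)\,\eta^a=a\Gamma(d/2)M,\qquad j=\frac{|g|\,\eta^b}{\Gamma(b)}.
\]
Integrals containing $j$ are taken over $\{g\neq0\}$. Changing variables from $M$ to $\eta$ and using \eqref{polar}, we obtain
\begin{equation}\label{transport}
\int j\,\varphi(\eta)\,d\mu\leq\frac1{\Gamma(d/2)}\int_0^\infty\varphi(\eta)\eta^{a+b-1}\,d\eta=\int_X\varphi(\pi|x|^2)\,d\mu,\qquad\varphi\geq0.
\end{equation}

Put $g_B=(g/|g|)\,j\,\gamma_B(\eta)$, with $g_B=0$ where $g=0$. Since $\int_0^\infty\gamma_B(\eta)B^{a-1}dB=\Gamma(b)\eta^{-b}$,
\[
g=\int_0^\infty g_B\,B^{a-1}dB,\qquad\int_0^\infty\|g_B\|_1B^{a-1}dB=\|g\|_1.
\]
Thus, for every $y$, Lemma~\ref{LEMpointwise} applies to $u_y(B)=\F g_B(y)$, and it gives
\begin{equation}\label{step1}
\frac{\Gamma(b)}{r\,\Gamma(a)^{r-1}}\int_X|\F g|^r\,d\mu\leq\int_X\mathcal E(u_y)\,d\mu(y).
\end{equation}
For the first term of $\mathcal E$, Plancherel's theorem yields
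\begin{equation}\label{step2}
\int_X\bigg|\int_t^\infty\F g_B\,B^{a-1}dB\bigg|^2d\mu=\int j^2\iint_{A,B>t}\gamma_A(\eta)\gamma_B(\eta)(AB)^{a-1}dA\,dB\,d\mu.
\end{equation}

For the second term, fix $B<A$, and put $z=B/A\in(0,1)$ and $N=\int_X\gamma_B(\pi|x|^2)^{1+z}d\mu$. By \eqref{transport}, the measure $d\rho=N^{-1}j\,\gamma_B(\eta)^{1+z}d\mu$ has total mass at most $1$. Theorem~\ref{THMbeckner} with $p=1+z$, formula \eqref{gauss}, and H\"older's inequality give
\[
\int_X|\F g_B|^{1+A/B}d\mu\leq(A+B)^{-d/2}\bigg(\int j^z\,d\rho\bigg)^{1/z}\leq(A+B)^{-d/2}\int j\,d\rho.
\]
Now $N^{-1}\gamma_B(\eta)^{1+z}=(1/A+1/B)^{d/2}e^{-\eta/A-\eta/B}$. Therefore
\begin{equation}\label{step3}
\int_X|\F g_B|^{1+A/B}d\mu\leq\int j^2\,\gamma_A(\eta)\gamma_B(\eta)\,d\mu.
\end{equation}

We combine \eqref{step2} and \eqref{step3} by means of \eqref{sum}, with $k=\gamma_A(\eta)\gamma_B(\eta)$. The substitution $(A,B)\mapsto(1/B,1/A)$ turns the right-hand side of \eqref{sum} into the integral \eqref{beta} with $h=\eta$. Hence
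\[
\int_X\mathcal E(u_y)\,d\mu(y)\leq\frac{\Gamma(a)\Gamma(b)}{r}\int j^2\eta^{-a-b}\,d\mu=\frac{\Gamma(a)}{r\,\Gamma(b)}\int|g|^2\eta^{b-a}\,d\mu.
\]
Since $\eta^{b-a}=(\eta^a)^{r-2}=\big(a\Gamma(d/2)M/\Gamma(b)\big)^{r-2}$, the theorem follows from \eqref{step1}.
\end{proof}

\section{Monotone functions}\label{SECmono}

In this section we fix
\[
t_1>\dots>t_m>0,\qquad 0=\lambda_0<\lambda_1<\dots<\lambda_m,
\]
and write $S_t(y)=\sin(ty)/y$. The nonincreasing step function
\begin{equation}\label{stepfunction}
f=\sum_{j=1}^m(\lambda_j-\lambda_{j-1})\chi_{(0,t_j)}
\end{equation}
has cosine transform $\sqrt{2/\pi}\,F$. We compare $F$ with a square function $\omega$, where
\[
F=\sum_{j=1}^m(\lambda_j-\lambda_{j-1})S_{t_j},\qquad\omega=\bigg(\sum_{j=1}^m(\lambda_j^2-\lambda_{j-1}^2)S_{t_j}^2\bigg)^{1/2}.
\]

\begin{theorem}\label{THMsquare}
For $2\leq q<\infty$ and $0\leq\delta<1$,
\[
\int_0^\infty|F(y)|^qy^{-\delta}\,dy\geq\int_0^\infty\omega(y)^qy^{-\delta}\,dy.
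\]
\end{theorem}

The square function, and also the sine transform of $f$, are then bounded below by the next result.

\begin{theorem}\label{THMlayers}
Let $\kappa\geq0$ and $0\leq\sigma<2\kappa+1$. If $\kappa>1$, assume also that $\sigma\geq2\kappa$. Put
\[
\psi(y)=\sum_{j=1}^m(\lambda_j-\lambda_{j-1})\sin^2(t_jy),\qquad N_{\kappa,\sigma}=\int_0^\infty\frac{|\sin y|^{2\kappa+2}}{y^{2+\sigma}}\,dy.
\]
Then
\[
\int_0^\infty\frac{\psi(y)^{\kappa+1}}{y^{2+\sigma}}\,dy\geq N_{\kappa,\sigma}\sum_{j=1}^m(\lambda_j^{\kappa+1}-\lambda_{j-1}^{\kappa+1})\,t_j^{1+\sigma}.
\]
\end{theorem}

Fractional powers of $\omega$ need not be positive definite. Both proofs rest on a weaker property that they do have.

\begin{definition}
A function $V\geq0$ on $\R_+$ with $\int_0^\infty V(y)(1+y^2)^{-1}dy<\infty$ is \emph{admissible} if
\[
W_V(t)=\int_0^\infty S_t(y)^2V(y)\,dy
\]
is superadditive, that is, $W_V(u+v)\geq W_V(u)+W_V(v)$ for all $u,v\geq0$.
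\end{definition}

For admissible $V$, the function $W_V$ is nondecreasing on $[0,\infty)$. Moreover, the identity $\sin x\sin x'=\sin^2\frac{x'+x}2-\sin^2\frac{x'-x}2$ gives
\begin{equation}\label{cross}
\int_0^\infty S_tS_{t'}V\,dy=W_V\Big(\frac{t'+t}2\Big)-W_V\Big(\frac{t'-t}2\Big)\geq W_V(t),\qquad 0\leq t\leq t'.
\end{equation}
The function $V=1$ is admissible, since $W_1(t)=\pi t/2$. Positive mixtures of admissible functions are admissible whenever the integrability condition holds.

\begin{lemma}\label{LEMresistance}
For every $s>0$, the function $V=\omega^2/(\omega^2+s)$ is admissible.
\end{lemma}

\begin{proof}
Put $n_j=\lambda_j^2-\lambda_{j-1}^2>0$ and $\Psi(y)=sy^2+\sum_jn_j\sin^2(t_jy)$. Then
\[
W_V(t)=\frac{\pi t}2-sR(t),\qquad R(t)=\int_0^\infty\frac{\sin^2(ty)}{\Psi(y)}\,dy,
\]
so we must show that $R$ is subadditive. Up to a constant, $R(t)$ is the effective resistance between $0$ and $t$ in a wire with additional links of lengths $t_j$. We follow the usual proof of the triangle inequality for resistances (cf.\ \cite[Ch.~2]{LP}).

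For $\varepsilon>0$ let
\[
G(x)=\int_0^\infty\frac{\cos2xy}{\Psi(y)+\varepsilon}\,dy.
\]
This function is even and continuous, vanishes at infinity, and is at most $G(0)$. The operator
\[
Lh(x)=-sh''(x)+\sum_jn_j\big(2h(x)-h(x+t_j)-h(x-t_j)\big)+4\varepsilon h(x)
\]
multiplies $e^{2ixy}$ by $4(\Psi(y)+\varepsilon)$. So $LG$ is a multiple of the point mass at $0$. In particular, away from $0$ the function $G$ is of class $C^2$ and $LG=0$.

Fix $v>0$ and let $h(x)=G(x)-G(x+v)$. If $h$ had a positive global maximum at a point other than $0$ and $-v$, we would have $Lh>0$ there, which is impossible. Since $h$ vanishes at infinity and $h(-v)=-h(0)\leq0$, we conclude that $h(u)\leq h(0)$ for all $u$. In other words,
\[
G(0)-G(u+v)\leq\big(G(0)-G(u)\big)+\big(G(0)-G(v)\big).
\]
Finally, $G(0)-G(t)\to2R(t)$ as $\varepsilon\to0$, by monotone convergence.
\end{proof}

\begin{lemma}\label{LEMproduct}
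If $V$ is admissible and $t>0$, then $S_t^2V$ is admissible.
\end{lemma}

\begin{proof}
Let $\mathcal W$ be the class of even continuous functions $W\geq0$ on $\R$ that are superadditive on $[0,\infty)$. For $c>0$ put
\[
A_cW(u)=\frac1{2c}\int_{-c}^c\big(W(u+x)-W(x)\big)\,dx.
\]
The operator $A_c$ multiplies the function $u\mapsto\sin^2(uy)$ by $\sin(2cy)/(2cy)$. Hence $W_{S_t^2V}=t^2A_{t/2}^2W_V$, and it suffices to show that $A_c$ preserves $\mathcal W$.

Let $W\in\mathcal W$. Then $A_cW$ is even and, for $u\geq0$,
\[
A_cW(u)=\frac1{2c}\int_0^uw(x)\,dx,\qquad w(x)=W(x+c)-W(|x-c|)\geq0.
\]
The function $w$ is nondecreasing on $[0,c]$. By superadditivity, $w(x)\geq W(2c)=w(c)$ for $x\geq c$. Thus $w(u+x)\geq w(x)$ for $u\geq0$ and $0\leq x\leq c$. Integrating in $x$, we get $A_cW(u+v)\geq A_cW(u)+A_cW(v)$ if $v\leq c$, and by symmetry also if $u\leq c$.

Now let $u,v\geq c$. We use the known fact (cf.\ \cite{GR}) that there are random variables $Y_1,Y_2$ such that $Y_1$, $Y_2$ and $Y_1+Y_2$ are all uniform on $[-c,c]$. For instance, take the scalar products of a uniform point on the sphere of radius $c$ in $\R^3$ with two unit vectors at angle $2\pi/3$. Since $u+Y_1\geq0$ and $v+Y_2\geq0$,
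\[
\E W(u+v+Y_1+Y_2)\geq\E W(u+Y_1)+\E W(v+Y_2).
\]
This says that $A_cW(u+v)\geq A_cW(u)+A_cW(v)+\E W(Y_1)$, and the last term is nonnegative.
\end{proof}

\begin{lemma}\label{LEMpowers}
For $\kappa\geq0$ and $0\leq\delta<1$, the function $\omega(y)^{2\kappa}y^{-\delta}$ is admissible.
\end{lemma}

\begin{proof}
The integrability condition holds because $\omega$ is bounded and $\delta<1$. For $0<\kappa<1$ and $0<\delta<1$ we have, with positive constants $c$ and $c'$,
\[
\omega^{2\kappa}=c\int_0^\infty\frac{\omega^2}{\omega^2+s}\,s^{\kappa-1}ds,\qquad y^{-\delta}=c'\int_0^\infty S_t(y)^2\,t^{\delta-3}dt.
\]
By Lemma~\ref{LEMresistance}, $\omega^{2\kappa}$ is admissible for $0\leq\kappa<1$. By Lemma~\ref{LEMproduct}, we may multiply it by any nonnegative integer power of $\omega^2$, and then by $y^{-\delta}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{THMsquare}]
The function $V=\omega^{q-2}y^{-\delta}$ is admissible by Lemma~\ref{LEMpowers}. Expanding $F^2$ and using \eqref{cross}, we get
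\begin{align*}
\int_0^\infty F^2V\,dy&\geq\sum_{i,j}(\lambda_i-\lambda_{i-1})(\lambda_j-\lambda_{j-1})W_V(t_{\max(i,j)})\\
&=\sum_j(\lambda_j^2-\lambda_{j-1}^2)W_V(t_j)=\int_0^\infty\omega^qy^{-\delta}\,dy.
\end{align*}
The last integral is finite and positive. By H\"older's inequality, the first one is at most
\[
\bigg(\int_0^\infty|F|^qy^{-\delta}dy\bigg)^{2/q}\bigg(\int_0^\infty\omega^qy^{-\delta}dy\bigg)^{1-2/q},
\]
and the result follows.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{THMlayers}]
We first show that, for any random variable $\tau\geq1$ with finitely many values,
\begin{equation}\label{onelayer}
\int_0^\infty\big(\E\sin^2(\tau y)\big)^\kappa\,\frac{\sin^2y}{y^{2+\sigma}}\,dy\geq N_{\kappa,\sigma}.
\end{equation}
For $\kappa=0$ there is nothing to prove.

Let $0<\kappa\leq1$. By concavity we may assume that $\tau$ is constant. The binomial series gives $(1-\cos^2x)^\kappa=\sum_{l\geq1}a_l(1-\cos^{2l}x)$ with $a_l\geq0$, and therefore $|\sin x|^{2\kappa}=\sum_{k\geq1}c_k\sin^2(kx)$ with $c_k\geq0$. So the left-hand side of \eqref{onelayer} equals $\sum_kc_kI(k\tau)$, where
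\[
I(u)=\frac12\int_0^\infty(1-\cos2uy)\,S_1(y)^2y^{-\sigma}\,dy.
\]
The function $y^{-\sigma}$ is a positive mixture of the functions $e^{-sy^2}$, $s\geq0$. The cosine transform of $S_1(y)^2e^{-sy^2}$ is a tent function, convolved with a Gaussian if $s>0$, so it is nonincreasing on $\R_+$. Thus $I$ is nondecreasing, and $\sum_kc_kI(k\tau)\geq\sum_kc_kI(k)=N_{\kappa,\sigma}$.

Let $\kappa>1$. By convexity,
\[
\big(\E\sin^2(\tau y)\big)^\kappa\sin^2y\geq|\sin y|^{2\kappa+2}+\kappa|\sin y|^{2\kappa}\big(\E\sin^2(\tau y)-\sin^2y\big).
\]
Hence the left-hand side of \eqref{onelayer} is at least $N_{\kappa,\sigma}+\kappa\big(\E W_V(\tau)-W_V(1)\big)$, where $V=|S_1|^{2\kappa}y^{-(\sigma-2\kappa)}$. This $V$ is admissible by the case $m=1$ of Lemma~\ref{LEMpowers}. So $W_V$ is nondecreasing, and \eqref{onelayer} follows.

Now put $t(\lambda)=t_j$ for $\lambda_{j-1}<\lambda\leq\lambda_j$, and $\psi_\lambda(y)=\int_0^\lambda\sin^2(t(\ell)y)\,d\ell$. Then
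\[
\psi(y)^{\kappa+1}=(\kappa+1)\int_0^{\lambda_m}\psi_\lambda(y)^\kappa\sin^2(t(\lambda)y)\,d\lambda.
\]
For each $\lambda$, rescale $y$ by $t(\lambda)$ and apply \eqref{onelayer} with $\tau=t(\ell)/t(\lambda)$, where $\ell$ is uniform on $(0,\lambda)$. This gives
\[
\int_0^\infty\frac{\psi(y)^{\kappa+1}}{y^{2+\sigma}}\,dy\geq(\kappa+1)N_{\kappa,\sigma}\int_0^{\lambda_m}\lambda^\kappa\,t(\lambda)^{1+\sigma}\,d\lambda,
\]
which is the asserted inequality.
\end{proof}

\section{Best constants}\label{SECmain}

\subsection{Pitt's inequality}

We return to the setting of Section~\ref{SECprelim}. Let $0<a\leq b$, $a+b=d/2$ and $r=1+b/a$. Consider the dilation invariant measure $d\nu=|x|^{-d}d\mu$ and the operator
\[
Tk(y)=|y|^{2a}\,\F\big[|x|^{-2b}k\big](y),
\]
initially defined for bounded $k$ that vanish near the origin and near infinity.

\begin{proposition}\label{PROPnorm}
For $r'\leq q\leq r$, the norm of $T$ on $L^q(\nu)$ equals $K=\pi^{b-a}\Gamma(a)/\Gamma(b)$. Moreover, if $k_L$ is the characteristic function of $\{e^{-L}<\pi|x|^2<e^L\}$, then $\|Tk_L-Kk_L\|_{L^q(\nu)}$ stays bounded as $L\to\infty$.
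\end{proposition}

\begin{proof}
If $a=b$, the bound $\|T\|\leq K$ is Plancherel's theorem. Let $a<b$, and apply Theorem~\ref{THMkey} to $g=|x|^{-2b}k$. Denote by $\bar k(\rho)$ the mean of $|k|$ over $\{|x|=\rho\}$. Then
\[
a\Gamma(d/2)M(x)=\pi^{d/2}|x|^{2a}Pk(x),\qquad Pk(x)=2a\int_0^1\bar k(s|x|)\,s^{2a-1}ds.
\]
We have $2ar=d$, $2a(r-2)-4b=-d$ and $(r-2)d/2=r(b-a)$. So Theorem~\ref{THMkey} reads
\[
\int_X|Tk|^r\,d\nu\leq K^r\int_X|k|^2(Pk)^{r-2}\,d\nu.
\]
The function $Pk$ is an average of rotations and dilations of $|k|$, so $\|Pk\|_{L^r(\nu)}\leq\|k\|_{L^r(\nu)}$. By H\"older's inequality, $\|T\|\leq K$ on $L^r(\nu)$.

The bilinear form
\[
\int_X(Tk)\,h\,d\nu=\int_X\F\big[|x|^{-2b}k\big]\,|y|^{-2b}h\,d\mu
\]
is symmetric in $k$ and $h$, so the same bound holds on $L^{r'}(\nu)$. By the Riesz--Thorin theorem it holds on $L^q(\nu)$ for $r'\leq q\leq r$. Truncation shows that the continuous extension of $T$ is still given by the defining integral whenever $|x|^{-2b}k\in L^1(\mu)$.

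For the last assertion, take the Schwartz function $g(x)=\int_{e^{-L}}^{e^L}\gamma_B(\pi|x|^2)B^{a-1}dB$ and $k=|x|^{2b}g$. On radial functions use the variable $u=\log(\pi|x|^2)$. In this variable $\nu$ is a constant multiple of $du$, and $k_L=\chi_{(-L,L)}$. Let $\varphi_a(u)=\exp(au-e^u)/\Gamma(a)$, which is a probability density on $\R$. By \eqref{gauss},
\[
k=\pi^{-b}\Gamma(b)\,k_L*\varphi_b,\qquad Tk=\pi^{-a}\Gamma(a)\,k_L*\varphi_a.
\]
By Minkowski's inequality,
\[
\|k_L*\varphi_a-k_L\|_{L^q(\R)}\leq\int_\R(2|u|)^{1/q}\varphi_a(u)\,du<\infty,
\]
and likewise for $\varphi_b$. Since $T$ is bounded, $\|Tk_L-Kk_L\|_{L^q(\nu)}=O(1)$. As $\|k_L\|_{L^q(\nu)}\to\infty$, the norm of $T$ equals $K$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{THMhankel}]
Take $X=\R_+$, $d=2\alpha+2$, $2a=\alpha+3/2-1/p$ and $2b=\alpha+1/2+1/p$. Condition \eqref{range} says that $0<2a/d\leq\min(1/q,1/q')$, that is, $a>0$ and $r'\leq q\leq r$. For $k(x)=x^{1/p}f(x)$, the definitions give
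\[
y^{1/p'}H_\alpha f(y)=(2\pi)^{1/2-1/p}\,Tk\Big(\frac y{2\pi}\Big).
\]
Since $b-a=1/p-1/2$, we have $(2\pi)^{1/2-1/p}K=C_{\alpha,p}$. The inequality now follows from Proposition~\ref{PROPnorm}.

Let $(x_0,x_1)$ be the interval on which $k_L=1$. The function $f_L(x)=\max(x,x_0)^{-1/p}\chi_{(0,x_1)}(x)$ is nonincreasing, and the norm of $x^{1/p}f_L-k_L$ in $L^q(\nu)$ does not depend on $L$. By the last assertion of Proposition~\ref{PROPnorm}, the ratio $\|H_\alpha f_L\|_{L^q_{t(p',q)}}/\|f_L\|_{L^q_{t(p,q)}}$ tends to $C_{\alpha,p}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{THMpitt}]
Take $X=\R^n$, $2a=n/q-\beta$ and $2b=n/q+\gamma$. By \eqref{Pittrange}, $0<a\leq b$, $a+b=n/2$, and
\[
\frac1r=\frac1q-\frac\beta n\leq\frac1q\leq\frac1q+\frac\gamma n=\frac1{r'}.
\]
With $k=|x|^{2b}f$, inequality \eqref{Pitt} becomes $\|Tk\|_{L^q(\nu)}\leq K\|k\|_{L^q(\nu)}$. Since $b-a=(\beta+\gamma)/2$, Proposition~\ref{PROPnorm} gives the stated constant, and its proof shows that the constant is approached by Schwartz functions.
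\end{proof}

\subsection{Boas' inequality}

\begin{proof}[Proof of Theorem~\ref{THMboas}]
In both cases the condition on $p$ is \eqref{range}. So the upper estimate and its sharpness follow from Theorem~\ref{THMhankel}. The lower estimate is an equality for $f=\chi_{(0,1)}$, and it remains to prove it in general.

Every nonnegative nonincreasing $f\in L^q_{t(p,q)}$ is a limit in norm of functions of the form \eqref{stepfunction}, and $H_\alpha$ is continuous by the upper estimate. So we may assume that $f$ has this form. Then
\begin{equation}\label{normstep}
\frac qp\,\|f\|_{L^q_{t(p,q)}}^q=\sum_j(\lambda_j^q-\lambda_{j-1}^q)\,t_j^{q/p}.
\end{equation}

In case (i), put $\delta=1-q/p'\in[0,1)$, $\kappa=q/2-1$ and $\sigma=2\kappa+\delta=q/p-1$. We apply Theorem~\ref{THMsquare}, and then Theorem~\ref{THMlayers} with $\lambda_j^2$ in place of $\lambda_j$, so that $\psi=y^2\omega^2$. This yields
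\[
\Big(\frac\pi2\Big)^{q/2}\|H_{-1/2}f\|^q_{L^q_{t(p',q)}}=\int_0^\infty|F|^qy^{-\delta}dy\geq\int_0^\infty\omega^qy^{-\delta}dy\geq N_{\kappa,\sigma}\sum_j(\lambda_j^q-\lambda_{j-1}^q)\,t_j^{q/p}.
\]
Here $N_{\kappa,\sigma}=\int_0^\infty|\sin y|^qy^{-1-q/p}dy$, so \eqref{normstep} gives the result.

In case (ii), $H_{1/2}f(y)=\sqrt{2/\pi}\cdot2\psi(y/2)/y$, with $\psi$ as in Theorem~\ref{THMlayers}. Put $\kappa=q-1\in(0,1]$ and $\sigma=q/p-1$. The assumptions give $0\leq2-q\leq\sigma<2\kappa+1$. Therefore
\[
\Big(\frac\pi2\Big)^{q/2}\|H_{1/2}f\|^q_{L^q_{t(p',q)}}=2^{q/p'}\int_0^\infty\frac{\psi(y)^q}{y^{2+\sigma}}\,dy\geq2^{q/p'}N_{\kappa,\sigma}\sum_j(\lambda_j^q-\lambda_{j-1}^q)\,t_j^{q/p}.
\]
Since $2^{q/p'}N_{\kappa,\sigma}=\int_0^\infty(1-\cos y)^qy^{-1-q/p}dy$, we conclude again by \eqref{normstep}.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{CORhl}]
For even $f$ one has $\widehat f(\xi)=\sqrt{2\pi}\,H_{-1/2}f(2\pi|\xi|)$. Apply Theorem~\ref{THMboas}(i) with $p=q'$. The ratio of the two sides of \eqref{HL} is then smallest for $f=\chi_{(-1/2,1/2)}$, and its value there is the stated lower bound. Its supremum is $(2\pi)^{q/2-1}C_{-1/2,q'}^q$, which is the stated upper bound.
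\end{proof}

\end{document}
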